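\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathsf{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathsf{copy}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Li}{L^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\BorelStoch}{\mathsf{BorelStoch}}
\newcommand{\FinStoch}{\mathsf{FinStoch}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
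\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\setlist{itemsep=3pt}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[Five axioms which determine probability]{Five axioms on a Markov category which determine measure-theoretic probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that five structural axioms on a Markov category have exactly one model up to equivalence. They ask for case distinctions, conditionals, Kolmogorov products of arbitrary families, enough states, and one random bit. None of them mentions numbers, order, convexity or measures. The model is the opposite of the category of commutative von Neumann algebras and normal positive unital maps.

The existence half proves a conjecture of Fritz and solves the problem of finding a Markov category for measure-theoretic probability with both conditionals and uncountable Kolmogorov products. The uniqueness half rests on a representation theorem which needs only countable products, and which derives both the real values of probabilities and their $\sigma$-additivity.
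\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Markov categories~\cite{CJ,F} describe random maps through the ways in which they compose. Many classical theorems have by now been proved in this language, including results on sufficient statistics~\cite{F}, zero--one laws~\cite{FR}, and the theorems of de Finetti~\cite{FGP} and Aldous--Hoover~\cite{AH}. Two additional axioms recur in this work: the existence of conditionals, and the existence of Kolmogorov products.

Two questions about the approach itself have remained. The first is whether these axioms can hold together in full strength in a category fit for measure-theoretic probability. Standard Borel spaces admit conditionals but only countable products, while general measurable spaces do not admit conditionals. Fritz conjectured that there is a Markov category whose conditionals are conditional expectations~\cite[Conjecture~11.10]{F}. Fritz and Lorenzin~\cite{FL} pose the open problem of finding one with conditionals and all Kolmogorov products.

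The second question is how much of probability such axioms capture. Fritz likens the synthetic approach to Euclid's geometry. There one knows that suitable axioms produce the coordinates, and end up describing the Cartesian plane and nothing else. Markov categories, in contrast, also describe multivalued functions, fuzzy maps and infinitesimal probabilities. One might therefore expect that real numbers and $\sigma$-additivity have to be put in by hand.

We answer both questions. Let $\W$ be the opposite of the category of commutative von Neumann algebras and normal positive unital maps.

\begin{thm*}
A Markov category is equivalent to $\W$ if and only if it is Boolean, has conditionals, has all small Kolmogorov products, has enough states to separate morphisms, and has a non-deterministic state $I \to I+I$.
\end{thm*}

In particular, every statement about $\W$ which is invariant under equivalence is a consequence of these five axioms.

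\subsection*{Summary}

\begin{itemize}[leftmargin=.7cm]
\item Section~\ref{sec_axioms} states the axioms (Definition~\ref{axioms}).
\item Section~\ref{sec_W} verifies them for $\W$ (Theorem~\ref{existence}) and embeds $\BorelStoch$ into $\W$ (Proposition~\ref{borel_embed}). This settles the first question.
\item Section~\ref{sec_rv} sets up a language of random variables and Borel conditions on the basis of the axioms, and extracts a fair coin from an arbitrary one.
\item Section~\ref{sec_coins} is the heart of the paper. The zero--one law excludes infinitesimal probabilities (Lemma~\ref{archimedes}), and the reflection principle for a random walk makes any two probabilities comparable (Lemma~\ref{comparison}). This is how the real numbers arise.
\item Section~\ref{sec_rep} represents all morphisms by countably additive Markov operators (Theorem~\ref{representation}), without using uncountable products or separation by states. A uniqueness theorem for $\BorelStoch$ follows (Corollary~\ref{borel_rigid}).
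\item Section~\ref{sec_unique} completes the proof of the main theorem (Theorem~\ref{main}).
\end{itemize}

\subsection*{Discussion of prior work}

The Markov category $\W$ is due to Furber~\cite{Fur1,Fur2}. Its tensor product is the categorical one, going back to Guichardet~\cite{Gui}. Its morphisms are dual to Le Cam's transitions~\cite{LC} and are close to Dawid's statistical operations~\cite{Daw}, which Fritz had suggested as a candidate. Fritz and Lorenzin mention Furber's category and remark on the size of its objects~\cite{FL}. Our contribution on the existence side is the verification of the axioms, above all of conditionals. Moss and Staton~\cite{MS} have constructed a Markov category with all Kolmogorov products which satisfies the weaker causality axiom.

On the uniqueness side, the closest result is Rischel's~\cite{R}, which builds on Chen's characterization of standard Borel spaces~\cite{Chen}. Rischel shows that $\BorelStoch$ is initial among countably extensive Boolean Markov categories with countable Kolmogorov products and a fair coinflip. We take the notion of Boolean Markov category from there. Initiality says that ordinary kernels can be interpreted in every such category, and leaves open which other morphisms there may be. That is what we determine, in the presence of conditionals.

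Real-valued probabilities have been derived from axioms before, notably by Cox~\cite{Cox}, and in effectus theory by Westerbaan, Westerbaan and van de Wetering~\cite{WWW} and Cho, Westerbaan and van de Wetering~\cite{CWW}. The latter two works assume a cancellative partial addition with countable sums or suprema, which we have to derive. The form of our main theorem is modelled on Heunen and Kornell's axioms for Hilbert spaces~\cite{HK}.

\subsection*{Conventions and notation}

We use the terminology of~\cite{F}. Categories are locally small, and an equivalence of Markov categories is a comonoid equivalence in the sense of~\cite[Section~10]{F}. Juxtaposition of morphisms is composition, $\pi$ denotes a marginalization, and $\pair{f,g} := (f\otimes g)\,\cop$. A \emph{state} is a morphism out of $I$. Precomposing with $\del_A$ lets us regard it as a morphism out of any $A$. A \emph{conditional} of $f : A \to X\otimes Y$ is a morphism $g : A \otimes X \to Y$ with
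\begin{equation}\label{cond}
f = \pair{\pi_X, g}\,\pair{\id_A, \pi_X f}.
\end{equation}
We put $\N = \{1,2,\ldots\}$.

We need the following standard facts on commutative operator algebras~\cite[Chapter~III]{Tak}. The bidual $D^{**}$ of a unital C*-algebra $D$ is a von Neumann algebra. A positive map from $D$ to a von Neumann algebra has a unique normal extension to $D^{**}$, which is positive, and is multiplicative if the original map is. A normal $*$-homomorphism has weak*-closed range, and its kernel is generated by a projection. Finally, there is the Radon--Nikodym theorem: if $\nu$ is a normal state with support projection $s$, then every positive functional below $\nu$ is $\nu(h\,\cdot)$ for a unique $h$ with $0 \le h \le s$.

\section{The axioms}\label{sec_axioms}

The first axiom says that every deterministic subobject gives rise to a case distinction.

\begin{defn}[{\cite{R}}]
A Markov category $\C$ is \emph{extensive} if $\C_\dt$ is an extensive category and the inclusion $\C_\dt \to \C$ preserves finite coproducts and pullbacks along coproduct injections. It is \emph{Boolean} if in addition every monomorphism of $\C_\dt$ is a coproduct injection.
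\end{defn}

Here is what we use of this definition. An extensive category with finite products is distributive~\cite{CLW}. We may therefore identify a finite set $F$ with $\coprod_F I$, compatibly with products, and $A \otimes F$ is then a coproduct of copies of $A$. In particular $2 = \{0,1\}$ is a Boolean algebra in $\C_\dt$, and the \emph{events}
\[
\Ev(X) := \C_\dt(X,2)
\]
form a Boolean algebra. Each event $e$ gives a decomposition $X = X_e + X_{\neg e}$, and every coproduct decomposition in $\C_\dt$ arises in this way. The events of the \emph{summand} $X_e$ are the events below $e$, and $X_e$ is initial if and only if $e = 0$. For the injection $i_e : X_e \to X$ and an arbitrary $f : A \to X$,
\begin{equation}\label{factor}
ef = 1 \quad\Longleftrightarrow\quad f \text{ factors through } i_e .
\end{equation}
The factorization is unique, and deterministic if $f$ is. We then say that $e$ holds \emph{$f$-almost surely}. Note that $d \le e$ is equivalent to $e i_d = 1$.

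If $\C$ is Boolean, then the split monomorphism $\cop_Y$ is the injection belonging to an event $\mathrm{eq}_Y$ of $Y \otimes Y$. For deterministic $x,y : X \to Y$ we put $[x=y] := \mathrm{eq}_Y\pair{x,y}$. The corresponding summand is the equalizer of $x$ and $y$ in $\C_\dt$.

\begin{defn}[{\cite{FR}}]
A \emph{Kolmogorov product} of $(X_j)_{j\in J}$ is a limit in $\C$ of the finite tensor products $\bigotimes_{j \in F} X_j$ along the marginalizations, which has deterministic projections and is preserved by every functor $Y \otimes -$.
\end{defn}

A Kolmogorov product is also a product in $\C_\dt$, and the tensor product of two Kolmogorov products is a Kolmogorov product of the combined family~\cite{FR}. For a constant family we write $X^J$.

\begin{defn}\label{axioms}
We consider the following axioms on a Markov category $\C$.
\begin{enumerate}
\item[\textup{(B)}] $\C$ is Boolean.
\item[\textup{(C)}] $\C$ has conditionals.
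\item[\textup{(K)}] Every small family of objects has a Kolmogorov product.
\item[\textup{(S)}] If $f,g : X \to Y$ satisfy $fp = gp$ for all states $p$ of $X$, then $f=g$.
\item[\textup{(R)}] Some state of $2$ is not deterministic.
\end{enumerate}
\end{defn}

\begin{ex}
The category of sets satisfies everything except (R). The category $\BorelStoch$ satisfies the axioms with (K) restricted to countable families. Finite stochastic matrices over an arbitrary ordered field satisfy everything except (K), and so do multivalued functions between finite sets. Thus any derivation of the real numbers has to use infinite products.
\end{ex}

\section{Example: commutative von Neumann algebras}\label{sec_W}

An object $X$ of $\W$ is a commutative von Neumann algebra, possibly zero, which we denote by $\Li(X)$. A morphism $f : X \to Y$ is a normal positive unital map $f^* : \Li(Y) \to \Li(X)$. We recall Furber's Markov category structure in a form which also covers infinite products.

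Given objects $(X_j)_{j \in J}$, let $D$ be the C*-tensor product of the $\Li(X_j)$, that is, the algebra of continuous functions on the product of their spectra. Call a positive unital map from $D$ to a von Neumann algebra \emph{separately normal} if its restriction to each $\Li(X_j)$ is normal.

\begin{lem}\label{products}
There are an object $X_J$ and a separately normal $*$-homomorphism $\kappa : D \to \Li(X_J)$ with weak*-dense range, such that every separately normal $T : D \to \Li(A)$ equals $f^*\kappa$ for a unique $f : A \to X_J$. If $T$ is multiplicative, then so is $f^*$.
\end{lem}

\begin{proof}
Let $z \in D^{**}$ be the join of the support projections of all separately normal states of $D$. Put $\Li(X_J) := zD^{**}$ and $\kappa(d) := zd$. If $a_\lambda \downarrow 0$ in $\Li(X_j)$, then every separately normal state annihilates $\inf_\lambda \kappa(a_\lambda)$. This infimum is therefore zero, and $\kappa$ is separately normal.

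Let $\bar T$ be the normal extension of $T$ to $D^{**}$. For every normal state $\omega$ of $\Li(A)$, the state $\omega T$ is separately normal, so that $\omega \bar T(1-z) = 0$. Hence $\bar T(1-z) = 0$, and we can take $f^*$ to be the restriction of $\bar T$ to $zD^{**}$. Uniqueness holds by density.
\end{proof}

Thus $X_J$ is the product of the family in the subcategory given by the multiplicative maps. We denote the binary product by $X \otimes Y$ and suppress $\kappa$. A morphism into a product is determined by its values on elementary tensors. The tensor product of two positive maps between commutative C*-algebras is positive, so the lemma provides a unique morphism $f \otimes g$ with
\[
(f\otimes g)^*(a \otimes b) = f^*a \otimes g^*b .
\]
Evaluation on elementary tensors shows that $\otimes$ is a bifunctor, and that the associators, unitors and symmetries of the product are natural for all morphisms. Hence $\W$ is a Markov category, with $\Li(I) = \mathbb{C}$ and $\cop^*(a\otimes b) = ab$. A morphism $f$ is deterministic precisely when $f^*$ is multiplicative.

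\begin{thm}\label{existence}
$\W$ satisfies all five axioms.
\end{thm}

\begin{proof}
Axiom (S) holds because normal states separate the elements of a von Neumann algebra, and (R) is clear.

For (K), adjoin an object $Y$ to the family $(X_j)$. A compatible family of morphisms $A \to Y \otimes \bigotimes_{j\in F} X_j$ gives compatible positive unital maps on the finite C*-tensor products. These are contractions, and so extend uniquely to a separately normal map on the full C*-tensor product. Lemma~\ref{products} turns this into the required unique morphism $A \to Y \otimes X_J$.

For (C), let $f : A \to X \otimes Y$ and put $m := \pair{\id_A, \pi_X f}$. Then $m^*(a \otimes b) = a\, f^*(b\otimes 1)$, and by density
\[
m^*\big((a\otimes 1)\,d\big) = a\, m^*(d) \qquad \text{for all } d \in \Li(A \otimes X).
\]
Choose a maximal family $(\omega_k)$ of normal states of $\Li(A)$ with pairwise orthogonal supports $z_k$, so that $\sum_k z_k = 1$. Consider the normal states
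\[
\rho_k := \omega_k \pair{\id_A,f}^* \ \text{ on } A\otimes X\otimes Y, \qquad \nu_k := \omega_k m^* \ \text{ on } A \otimes X .
\]
The second is a marginal of the first. Its support $s_k$ lies below $z_k \otimes 1$, so the $s_k$ are pairwise orthogonal. The Radon--Nikodym theorem gives positive linear maps $E_k : \Li(Y) \to s_k\Li(A\otimes X)$ with $E_k(1) = s_k$ and
\[
\nu_k\big(d\, E_k(h)\big) = \rho_k(d \otimes h).
\]
They are normal because $\rho_k$ is normal and $\nu_k$ is faithful on $s_k \Li(A \otimes X)$. Hence
\[
g^*(h) := \sum_k E_k(h) + \Big(1 - \sum_k s_k\Big)\big(f^*(1\otimes h) \otimes 1\big)
\]
defines a morphism $g : A \otimes X \to Y$. For all $a$, $b$, $h$ and $k$,
\[
\omega_k\Big(a\, m^*\big((1\otimes b)\,g^*h\big)\Big) = \nu_k\big((a\otimes b)\,E_k(h)\big) = \rho_k(a\otimes b\otimes h) = \omega_k\big(a\, f^*(b\otimes h)\big).
\]
Since $\sum_k z_k = 1$, we get $m^*((1\otimes b)\,g^*h) = f^*(b \otimes h)$, which is~\eqref{cond}.

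It remains to prove (B). Direct sums of algebras are coproducts both in $\W$ and in $\W_\dt$. A normal unital $*$-homomorphism $M \oplus N \to L$ amounts to a projection $e \in L$ and such homomorphisms $M \to eL$ and $N \to (1-e)L$, so $\W_\dt$ is extensive. A positive unital map out of $L$ factors through $eL$ exactly when it sends $e$ to $1$, so $\W$ is extensive as well. Events are projections, and a deterministic $u$ is a coproduct injection exactly when $u^*$ is surjective. This applies to the copy maps, so the events $[x=y]$ are available.

Now let $u : X \to Y$ be a monomorphism of $\W_\dt$. The range of $u^*$ is weak*-closed, so it is enough to show that a normal functional $\varphi$ vanishing on it is zero. If $\varphi \neq 0$, polar decomposition gives $\varphi = p^*(b\,\cdot)$ for a state $p$ of $X$ and some $b \in \Li(X)$. By (C) there is $g : Y \to X$ with $\pair{\id,g}up = \pair{u,\id}p$. The state $\rho := \pair{\id, gu}p$ of $X \otimes X$ satisfies
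\[
(u \otimes u)\rho = \pair{\id, ug}up = \pair{u,u}p .
\]
Hence $[u\pi_1 = u\pi_2]$ holds $\rho$-almost surely. On this summand $\pi_1 = \pi_2$, since $u$ is monic. Therefore $\rho = \cop_X\, p$. Evaluating on $b \otimes a$ gives $\varphi(a) = \varphi(u^*g^*a) = 0$ for all $a$.
\end{proof}

Ordinary measure-theoretic probability sits inside $\W$ as follows.

\begin{prop}\label{borel_embed}
There is a faithful Markov functor $\BorelStoch \to \W$ which is bijective on the states of each object and preserves countable Kolmogorov products.
\end{prop}

\begin{proof}
Send $X$ to the dual of the space of complex measures on $X$. For any compact metrizable topology generating the $\sigma$-algebra, this is $C(X)^{**}$. It contains the bounded measurable functions as a weak*-dense subalgebra, so its algebra structure does not depend on the topology. Send a kernel to the adjoint of its action on measures. This is a functor, it is faithful by evaluation on Dirac measures, and the normal states of $C(X)^{**}$ are the probability measures.

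Normal unital $*$-homomorphisms out of $C(X)^{**}$ are the same as unital $*$-homomorphisms out of $C(X)$. Since $C(\prod_j X_j)$ is the coproduct of the $C(X_j)$, countable products of spaces go to products in $\W_\dt$, which are Kolmogorov products. Compatibility with tensor products of kernels can be tested on $a \otimes b$ for continuous $a$ and $b$, where it is immediate.
\end{proof}

The functor is not full. For example, the projection which separates atomic from atomless measures is not the indicator of a Borel set.

\begin{rem}
By Proposition~\ref{borel_embed} and the Kolmogorov extension theorem, the states of the product in $\W$ of \emph{any} family of standard Borel spaces are the probability measures on the product $\sigma$-algebra. Moreover, every probability space $(\Omega,\Sigma,\mu)$ defines an object $\Li(\mu)$ with a state. Thus Theorem~\ref{existence} solves the problem from~\cite{FL}.

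It also proves~\cite[Conjecture~11.10]{F}. The objects of $\W$ are equivalently the Boolean algebras underlying localizable measure algebras~\cite{Pav}. The morphisms are the positive unital maps which preserve bounded directed suprema. The tensor product extends the usual product of standard Borel spaces, copying is restriction to the diagonal, and the conditionals are assembled from the conditional expectations $E_k$.
\end{rem}

\section{Random variables and the zero--one law}\label{sec_rv}

Throughout Sections~\ref{sec_rv} to~\ref{sec_rep}, \emph{$\C$ is a Boolean Markov category with conditionals and countable Kolmogorov products.} We start with some language for manipulating its morphisms. No numerical probabilities are involved at this stage.

\begin{nota}
An \emph{experiment over $A$} is a morphism $p : A \to \Omega$. A \emph{random variable} is a deterministic morphism $x : \Omega \to X$, and its \emph{law} is $\law(x) := xp$. We write $x \sim y$ for equality of laws, and $\phi(x)$ for the composite with a deterministic $\phi$. Events of $\Omega$ are also called \emph{bits}, and $\oplus$ is their sum modulo~$2$.

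Random variables are \emph{independent} if the joint law of any finitely many of them is the pairing of their laws. Countable Kolmogorov products let us enlarge an experiment by countably many independent variables with prescribed laws. By~\eqref{factor}, if $[x=y]$ holds almost surely, then $x$ may be replaced by $y$ in every joint law.

To work \emph{over $A_e$} is to precompose with $i_e$. This preserves independence, since $i_e$ is deterministic. An equation of laws may be checked over the parts of a finite partition of $A$. If the event $0$ holds almost surely, then $A$ is initial.
\end{nota}

\begin{lem}\label{mix}
Let $k$ be a random variable with values in a finite set $F$.
\begin{enumerate}
\item If $k$ is independent of a tuple $(y_w)_{w \in F}$ of $Y$-valued variables, then the law of $(k,y_k)$ depends only on $\law(k)$ and on the individual laws $\law(y_w)$.
\item The joint law of $k$ and any $Y$-valued variable is of this form.
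\end{enumerate}
\end{lem}

\begin{proof}
The law of $(k,y_k)$ is $\pair{\pi_F,g}\pair{\id_A,\law(k)}$, where $g : A \otimes F \to Y$ equals $\law(y_w)$ on the $w$-th copy of $A$. This gives (a), and (b) follows from~\eqref{cond}.
\end{proof}

Products and equality tests yield infinite meets, as in Chen's work on the cartesian case~\cite{Chen}. The Kolmogorov property makes these meets compatible with all experiments.

\begin{lem}\label{meets}
Suppose that the Kolmogorov product $2^J$ exists. Then every family $(e_j)_{j \in J}$ in $\Ev(\Omega)$ has a meet, and precomposition with deterministic morphisms preserves it. In any experiment, $\bigwedge_j e_j$ holds almost surely if and only if every $e_j$ does.
\end{lem}

\begin{proof}
Let $x : \Omega \to 2^J$ have components $e_j$, let $\mathbf{1}$ have all components equal to $1$, and put $e := [x = \mathbf{1}]$. This construction commutes with deterministic precomposition, and $e \le e_j$ for all $j$. If every $e_j$ holds $p$-almost surely, then so do their finite meets by~\eqref{factor}. Thus $xp$ and $\mathbf{1}$ have the same finite marginals. So they are equal, and $ep = 1$. Taking $p = i_d$ for a lower bound $d$ shows that $e$ is the meet.
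\end{proof}

In particular $\Ev(\Omega)$ is $\sigma$-complete. The Borel sets of $\{0,1\}^{\N}$ form the free Boolean $\sigma$-algebra on the coordinate sets~\cite[\S 31]{Sik}. Hence a sequence of bits $x = (x_n)$ determines a unique $\sigma$-homomorphism $S \mapsto [x \in S]$ from Borel sets to events which sends the $n$-th coordinate set to $x_n$. By uniqueness, it is compatible with reindexing, and $[x \in S] = [\id \in S]\,x$. So the law of $[x \in S]$ depends only on the law of $x$. This is how we interpret phrases like ``infinitely many $x_n$ are $1$''.

The next lemma is a case of the synthetic Hewitt--Savage law of Fritz and Rischel~\cite{FR}. Their argument becomes particularly short with equality tests.

\begin{lem}\label{zeroone}
Let $(x_n)$ be independent bits over $A$ with a common law, and let $S$ be a Borel set invariant under finite permutations of the coordinates. Then $[x\in S] = [x \circ \sigma \in S]$ almost surely for every injection $\sigma : \N \to \N$. Moreover the law of $[x \in S]$ is deterministic, and is therefore an event of $A$.
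\end{lem}

\begin{proof}
Put $s := [x \in S]$. On any finite set of indices, $\sigma$ agrees with a finite permutation, which preserves both $s$ and the law of $x$. So $(x\circ\sigma, s)$ and $(x,s)$ have the same finite marginals, and hence the same law. It follows that $([x\circ\sigma \in S], s) \sim (s,s)$, which gives the first claim. Applying it to the even and the odd indices shows that $(s,s)$ has the law of two independent copies of $s$. This is the definition of determinism.
\end{proof}

We call a morphism $\alpha : A \to 2$ a \emph{coin} over $A$. The product $\alpha\cdot\beta$ is the law of the conjunction of independent bits with laws $\alpha$ and $\beta$. This makes the coins over $A$ into a commutative monoid with absorbing element $0$. For independent bits $x_n$ with law $\alpha$, Lemma~\ref{zeroone} lets us define
\[
\pos(\alpha) := \law\Big(\bigvee_n x_n\Big) \in \Ev(A).
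\]

\begin{lem}\label{runs}
Over $\neg\pos(\alpha)$ we have $\alpha = 0$. Over $\pos(\alpha)$, the sequence $(x_n)$ almost surely contains arbitrarily long runs of ones.
\end{lem}

\begin{proof}
The first claim holds because $x_1 \le \bigvee_n x_n$. Over $\pos(\alpha)$, almost surely infinitely many $x_n$ are $1$, by Lemma~\ref{zeroone} applied to the shifts. Over $\neg\pos(\alpha^k)$ we have $\alpha^k = 0$, so that almost surely fewer than $k$ of the $x_n$ are $1$, by Lemma~\ref{meets}. Hence $\pos(\alpha) \le \pos(\alpha^k)$. The conjunctions over consecutive blocks of length $k$ are independent with law $\alpha^k$. So over $\pos(\alpha)$, one of them holds almost surely.
\end{proof}

A \emph{fair coin} is a state $c$ of $2$ with $\neg c = c$. Von Neumann's trick~\cite{vN} produces one.

\begin{lem}\label{fair}
If $\Ev(I) = \{0,1\}$ and \textup{(R)} holds, then $\C$ has a fair coin.
\end{lem}

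\begin{proof}
Let all $x_n$ and $y_n$ be independent bits over $I$ with the same non-deterministic law. The law $\alpha$ of $x_n \oplus y_n$ is nonzero, since otherwise $(x_n,y_n) \sim (x_n,x_n)$. Hence $\pos(\alpha) = 1$, and almost surely there is a first index at which the two sequences differ. Let $d_n$ be the event that this index is $n$. The bits $t := \bigvee_n (d_n \wedge x_n)$ and $t' := \bigvee_n (d_n \wedge y_n)$ have the same law by symmetry, while $t' = \neg t$ almost surely.
\end{proof}

\section{Comparison of coins and the real numbers}\label{sec_coins}

In this section and the next, \emph{we also fix a fair coin $c$.}

\begin{lem}\label{symmetry}
Let $x = (x_1,\ldots,x_N)$ consist of independent bits with a common law. Then $\tau(x) \sim x$ for every permutation $\tau$ of the set $\{0,1\}^N$ which preserves the number of ones. If the bits are fair, this holds for every permutation of $\{0,1\}^N$.
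\end{lem}

\begin{proof}
The first group is generated by the transpositions of two words which differ by exchanging two letters. Such a transposition swaps two coordinates if the remaining ones form a given word, and does nothing otherwise. It preserves the law by Lemma~\ref{mix}(a), with the remaining coordinates as $k$. For fair bits, argue in the same way with transpositions of words which differ in a single letter.
\end{proof}

Let $\mu$ be a probability vector on a finite set $F$ with dyadic rational entries. Choose a map $\{0,1\}^N \to F$ which takes the uniform distribution to $\mu$, and let $\ul\mu$ be the law of its value on $N$ independent fair bits. Two such maps differ by a permutation once they are padded to the same $N$, so $\ul\mu$ is well-defined. The construction clearly respects pushforwards and products. In particular we get a coin $\ul r$ for every dyadic $r \in [0,1]$, with $\ul{rs} = \ul r\cdot \ul s$ and $\ul{1-r} = \neg \ul r$.

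Define a preorder on the coins over $A$ by
\[
\alpha \preceq \beta \quad :\Longleftrightarrow\quad \alpha = \beta\cdot\gamma \text{ for some coin } \gamma .
\]
For any two events $d,e$ in an experiment, Lemma~\ref{mix}(b) provides a coin $\gamma$ with
\begin{equation}\label{chain}
\law(e \wedge d) = \law(e)\cdot\gamma, \qquad \law(e \wedge \neg d) = \law(e)\cdot\neg\gamma .
\end{equation}
Hence $\alpha \preceq \beta$ if and only if $\alpha$ and $\beta$ are the laws of events $d \le e$ in some experiment. Consequently $\preceq$ is preserved by products and by precomposition, is reversed by negation, and may be checked on a finite partition of $A$. Also $r \le s$ implies $\ul r \preceq \ul s$.

\begin{lem}[No infinitesimals]\label{archimedes}
\leavevmode
\begin{enumerate}
\item If $\alpha \preceq \ul{2^{-n}}$ for all $n$, then $\alpha = 0$.
\item If $\ul r \preceq \ul s$ over $A$ for dyadic numbers $r > s$, then $A$ is initial.
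\end{enumerate}
\end{lem}

\begin{proof}
(a) We work over $\pos(\alpha)$ and show that this summand is initial. Write $\alpha = \ul{2^{-n-1}}\cdot\gamma_n$, and take independent bits $z_n$ and $v_n$ with laws $\ul{2^{-n-1}}$ and $\gamma_n$. The bits $z_n \wedge v_n$ are independent with law $\alpha$. Therefore $\bigvee_n z_n$ holds almost surely.

We now build the law of $(z_n)$ in a second way. Let $\mu_N$ be the product probability vector with $\law(z_1,\ldots,z_N) = \ul{\mu_N}$. It gives mass at least $1 - \sum_n 2^{-n-1} = \frac12$ to the zero word. So the vectors $\mu'_N := 2\mu_N - \delta_0$ form a compatible family of dyadic probability vectors. Let $(z'_n)$ have the finite marginals $\ul{\mu'_N}$, and let $t$ be an independent fair bit. Then $(t \wedge z'_n)_n \sim (z_n)_n$, since the finite marginals agree. Hence $t \wedge \bigvee_n z'_n$ holds almost surely, and so does $t$. As $t \sim \neg t$, the event $0$ holds almost surely.

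(b) Choose $k$ with $s^k \le r^k/2$, and put $q := r^k > 0$. Then $\ul q \preceq \ul q\cdot c$, and by induction $\ul q \preceq \ul q \cdot c^n \preceq \ul{2^{-n}}$. By (a), $\ul q = 0$ over $A$. So $\ul{2^{-N}} = 0$ for some $N$. Then each of the outcomes of $N$ fair bits almost surely fails to occur, and $A$ is initial.
\end{proof}

The next step is to show that the preorder is total, up to a case distinction on the input.

\begin{lem}[Comparison]\label{comparison}
For coins $\alpha$ and $\beta$ over $A$, there is $e \in \Ev(A)$ such that $\alpha \preceq \beta$ over $A_e$ and $\beta \preceq \alpha$ over $A_{\neg e}$.
\end{lem}

\begin{proof}
Suppose first that $\beta = \neg\alpha$. Let $(x_n)$ be independent with law $\alpha$, and consider the walk $\sum_{i \le n}(2x_i - 1)$. Let $d_n$ be the event that it has returned to $0$ at one of the times $1,\ldots,n$, and put $d := \bigvee_n d_n$. We claim the reflection principle
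\begin{equation}\label{reflect}
\law(x_1 \wedge d) = c\cdot\law(d).
\end{equation}
Fix $N$, and let $\tau$ be the involution of $\{0,1\}^N$ which negates all letters up to the first return to $0$ if there is one, and does nothing otherwise. It preserves the number of ones and the time of first return. Let $t$ be an independent fair bit. By Lemmas~\ref{symmetry} and~\ref{mix}(a), applying $\tau$ when $t=1$ preserves the law of $(x_1,\ldots,x_N)$. This gives the first step in
\[
(x_1 \wedge d_n)_{n \le N} \;\sim\; \big((x_1 \oplus t) \wedge d_n\big)_{n \le N} \;\sim\; (t \wedge d_n)_{n \le N}.
\]
The second step is Lemma~\ref{mix}(a) with $k = (x_1,\ldots,x_N)$. Since $N$ is arbitrary, the infinite sequences $(x_1 \wedge d_n)_n$ and $(t \wedge d_n)_n$ have the same law. Taking joins proves~\eqref{reflect}.

By Lemma~\ref{zeroone}, the laws of ``the walk is unbounded below'' and ``the walk is unbounded above'' are events $e$ and $e'$ of $A$. By Lemma~\ref{runs}, the walk is almost surely unbounded, both over $\pos(\alpha)$ and over its complement. Therefore $e \vee e' = 1$. Over $A_e$, almost surely a walk which starts upwards returns to $0$. So there~\eqref{reflect} gives
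\[
\alpha = \law(x_1 \wedge d) \preceq c, \qquad\text{and hence}\qquad \alpha \preceq c = \neg c \preceq \neg\alpha .
\]
Over $A_{e'}$ the same argument applies to $\neg\alpha$.

For general $\beta$, take independent bits $x$ and $y$ with laws $\alpha$ and $\beta$. By Lemma~\ref{mix}(b), we have $(x \oplus y, x) \sim (k,w_k)$ for suitable independent bits $k,w_0,w_1$. Thus
\[
\alpha = \law(w_k), \qquad \beta = \law(w_k \oplus k).
\]
Both bits equal $w_0$ when $k = 0$, while for $k=1$ they are $w_1$ and $\neg w_1$. By the first part, $A$ splits into two summands over which the laws of $w_1$ and $\neg w_1$ are comparable. Over each, Lemma~\ref{mix}(a) allows us to replace $w_1$ and $\neg w_1$ by nested events with the same individual laws. This exhibits $\alpha$ and $\beta$ as the laws of nested events.
\end{proof}

For $X \in \C$, let $\Li(X)$ be the C*-algebra of continuous functions on the Stone space of $\Ev(X)$. We identify events with its projections, whose linear span is norm-dense. In $\W$ this agrees with our earlier notation. If $b \in \Li(X)$ is real, then the open set where $b$ is positive is a countable union of events on each of which $b$ is bounded below by a positive constant. We write $[b>0]$ for their join, which is the smallest event containing that open set.

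A \emph{dyadic step function} is an $r \in \Li(A)$ with finitely many values, all of them dyadic and in $[0,1]$. It defines a coin $\ul r$ over $A$ by cases.

\begin{prop}\label{value}
For every coin $\alpha$ over $A$ there is a unique $\hat\alpha \in \Li(A)$ such that
\[
\ul r \preceq \alpha \preceq \ul s \quad\Longrightarrow\quad r \le \hat\alpha \le s
\]
for all dyadic step functions $r,s$, and such bounds exist with $\|s-r\|$ arbitrarily small. The map $\alpha \mapsto \hat\alpha$ is monotone and injective, commutes with restriction to summands, and satisfies
\[
\hat{\ul r} = r, \qquad \widehat{\alpha\cdot\beta} = \hat\alpha\,\hat\beta, \qquad \widehat{\neg\alpha} = 1 - \hat\alpha .
\]
In every experiment, the map $e \mapsto \widehat{\law(e)}$ is finitely additive.
\end{prop}

\begin{proof}
Compare $\alpha$ with every $\ul{k2^{-n}}$ by Lemma~\ref{comparison}, and take the common refinement of the resulting partitions. On each part, $\alpha$ lies between two consecutive ones of these coins. This gives bounds $\ul{r_n} \preceq \alpha \preceq \ul{s_n}$ with $s_n - r_n = 2^{-n}$. By Lemma~\ref{archimedes}(b), $\ul r \preceq \ul s$ implies $r \le s$ for step functions. So every lower bound is below every upper bound, and the common uniform limit of $r_n$ and $s_n$ is the unique $\hat\alpha$ as claimed. Monotonicity, compatibility with restriction and the three equations follow by passing to the limit in these bounds.

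Additivity follows by adding the values of the two equations in~\eqref{chain}. For injectivity, note first that $\hat\alpha = 0$ forces $r_n = 0$ and $s_n = 2^{-n}$, and hence $\alpha = 0$ by Lemma~\ref{archimedes}(a). Now let $\hat\alpha = \hat\beta$. By Lemma~\ref{comparison} we may assume that $\alpha$ and $\beta$ are the laws of events $d \le e$. By additivity the law of $e \wedge \neg d$ has value $0$, and is therefore $0$. So $d = e$ almost surely, and $\alpha = \beta$.
\end{proof}

\section{Markov operators and a representation theorem}\label{sec_rep}

We can now pass from coins to arbitrary morphisms. In the following statement, $a \otimes b$ stands for $(\pi_X^*a)(\pi_Y^*b) \in \Li(X \otimes Y)$.

\begin{thm}\label{representation}
Let $\C$ be a Boolean Markov category with conditionals, countable Kolmogorov products and a fair coin. Then there is a contravariant functor assigning to every $f : A \to X$ a positive unital linear map $f^* : \Li(X) \to \Li(A)$, with the following properties.
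\begin{enumerate}
\item If $f$ is deterministic, then $f^*e = ef$ for all events $e$. For all $f : A \to X$ and $g : A \to Y$,
\[
\pair{f,g}^*(a\otimes b) = (f^*a)(g^*b).
\]
\item Every $f : A \to X$ is determined by $\pair{\id_A,f}^*$.
\item For a finite set $F$, the assignment is a bijection from $\C(A,F)$ to the set of positive unital maps $\mathbb{C}^F \to \Li(A)$.
\item If $(e_j)_{j \in J}$ is a downward directed family of events with meet $0$ and $2^J$ exists, then $\inf_j f^*e_j = 0$. In particular, $f^*$ is countably additive on events.
\end{enumerate}
\end{thm}

\begin{proof}
Put $f^*e := \widehat{ef}$ for events $e$. This is finitely additive by Proposition~\ref{value}, so it extends uniquely to a positive unital linear map. We claim that
\begin{equation}\label{integral}
f^*\hat\alpha = \widehat{\alpha f}
\end{equation}
for every coin $\alpha$ over $X$. Both sides are monotone in $\alpha$, so it suffices to treat $\alpha = \ul r$, where $r = \sum_i r_i e_i$ for a finite partition $(e_i)$. Then $\alpha f$ is the law of the disjoint join $\bigvee_i (e_i(x) \wedge t_i)$, where $x$ and the $t_i$ are independent with laws $f$ and $\ul{r_i}$. Its value is $\sum_i r_i f^*e_i = f^*r$, as claimed. Taking $\alpha = eg$ in~\eqref{integral} gives $f^*g^* = (gf)^*$, and identities are clearly preserved.

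(a) The first claim holds because $\hat d = d$ for an event $d$. The second reduces to events $a$ and $b$, where it is the multiplicativity in Proposition~\ref{value}.

(b) Given $f_0,f_1 : A \to X$, put $Y := A \otimes X$ and $p_i := \pair{\id_A,f_i}$, and assume that $p_0^* = p_1^*$. Take independent $t,y_0,y_1$ with laws $c,p_0,p_1$. Let $\psi$ be the law of $(t,y_t)$ and $m$ the law of $y_t$. We first show that $y_t$ carries no information about $t$.

By (a), we have $\psi^*(1_{\{i\}} \otimes b) = \frac12 p_i^*b$ for $i = 0,1$, and hence $m^* = p_0^* = p_1^*$. The $A$-component of $y_t$ is a copy of the input. So a conditional of $t$ given the $X$-component is a coin $\gamma$ over $Y$ with $\psi = \pair{\gamma,\id_Y}m$. By (a) again,
\[
m^*(\hat\gamma\, b) = \tfrac12 m^*(b) \qquad\text{for all } b \in \Li(Y).
\]
Therefore $m^*h = 0$ for $h := (\hat\gamma - \frac12)^2$. Every event $e$ on which $h$ is bounded below by a positive constant then has $m^*e = 0$, and so $em = 0$ by injectivity. By Lemma~\ref{meets}, the complement of $[h>0]$ holds $m$-almost surely. On this complement $\gamma = c$, again by injectivity. We conclude that $\psi = \pair{c,m}$. In other words, the pairs $(p_0,p_1)$ and $(m,m)$ give rise to the same $\psi$.

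We recover $p_1$ from $\psi$ by rejection sampling. Take independent variables $t_n$, $y_{n,0}$, $y_{n,1}$ and $v$, with laws $c$, $p_0$, $p_1$ and $p_1$. Let $d_n$ be the event that $n$ is the first index with $t_n = 1$. Define $z_n$ to be $v$ on $d_n$ and $y_{n,t_n}$ elsewhere. By Lemma~\ref{mix}(a) with $k = (t_1,\ldots,t_N)$, the pairs $(t_n,z_n)$ are independent with law $\psi$. By construction, $d_n \le [v = z_n]$.

The same construction for $(m,m)$ yields a sequence $(t_n,z_n)_n$ with the same law, and a variable $v'$ with law $m$. Conditioning each of $v$ and $v'$ on this sequence places both in a single experiment which has the two given joint laws as marginals. There, almost surely $d_n$ implies $v = z_n = v'$ for every $n$. Also $\bigvee_n d_n$ holds almost surely, since $c = 0$ is possible only over an initial object. Hence $v = v'$ almost surely, and $p_1 = m$. By symmetry $p_0 = m$, and so $f_0 = f_1$.

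(c) The algebra $\Li(A \otimes F)$ is spanned by elementary tensors, so injectivity follows from (a) and (b). Surjectivity is trivial for $F = \emptyset$. For $F = \{1,\ldots,N\}$, let $a_1,\ldots,a_N \ge 0$ in $\Li(A)$ have sum $1$. Let $p : A \to A \otimes 2^\N$ pair the identity with independent fair bits $t_n$. In $\Li(A \otimes 2^\N)$, put $U := \sum_n 2^{-n}t_n$, with partial sums $U_n$.

For $b \in \Li(A)$ with $0 \le b \le 1$, consider the event $e_b := [b \otimes 1 - U > 0]$, which increases with $b$. Choose a dyadic step function $r$ with values in $2^{-n}\mathbb{Z}$ and $r \le b \le r + 2^{-n}$. Then
\[
[r \otimes 1 - U_n - 2^{-n} > 0] \;\le\; e_b \;\le\; [r \otimes 1 - U_n + 2^{-n} > 0].
\]
By (a) and counting outcomes of $t_1,\ldots,t_n$, the map $p^*$ takes both outer events to within $2^{-n}$ of $r$. Hence $p^*e_b = b$. Now let $y$ be the $F$-valued random variable with $[y \le k] = e_{a_1 + \cdots + a_k}$ for $k < N$. Its law $f$ satisfies $f^*1_{\{k\}} = a_k$ for all $k$.

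(d) Suppose not. Then the $f^*e_j$ have a real lower bound which is positive somewhere. After passing to a non-initial summand of $A$, we thus have $f^*e_j \ge \eps$ for all $j$ and some dyadic $\eps \in (0,1)$. For finite $F \subseteq J$, let $h_F : A \to 2^F$ be the law of $(e_j)_{j \in F}$ under $f$. By directedness, $h_F^*$ gives weight at least $\eps$ to the word $\mathbf{1}$. So
\[
T_F := (1-\eps)^{-1}\,(h_F^* - \eps\,\delta_{\mathbf{1}})
\]
is a compatible family of positive unital maps, where $\delta_{\mathbf{1}}$ is evaluation at $\mathbf{1}$. By (c), these are the operators of the finite marginals of a family of bits $(z_j)_{j \in J}$. Let $t$ be an independent bit with law $\ul\eps$. By (a) and (c), the families $(t \vee z_j)_j$ and $(e_j)_j$ have the same finite marginals, and hence the same law. Since $\bigwedge_j e_j = 0$ and $t \le \bigwedge_j (t \vee z_j)$, we get $\ul\eps = 0$. This contradicts Lemma~\ref{archimedes}(b).
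\end{proof}

If $I$ has exactly two events, then the theorem says in particular that the finite sets span a copy of $\FinStoch$ in $\C$, and that states are determined by countably additive real-valued measures on events. Here is a first application.

\begin{cor}\label{borel_rigid}
Let $\C$ satisfy \textup{(B)}, \textup{(C)} and \textup{(R)} and have countable Kolmogorov products. If $\C_\dt$ is equivalent to the category of standard Borel spaces and measurable maps, then $\C$ is equivalent to $\BorelStoch$.
\end{cor}

\begin{proof}
Events are Borel sets, and $\Li(X)$ consists of the bounded Borel functions. Lemma~\ref{fair} supplies a fair coin. By parts (a) and (d) of Theorem~\ref{representation}, $f \mapsto f^*$ is a Markov functor to $\BorelStoch$ which extends the given equivalence. The kernel $\pair{\id,f}^*$ is determined by its values on rectangles, and hence by $f^*$. So the functor is faithful by (b).

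Every object $X$ is isomorphic to a Borel subset of $2^\N$. Given a kernel $A \to X$, part (c) realizes its finite marginals, and thereby realizes the kernel as a morphism $A \to 2^\N$. This morphism factors through $X$ by (c) and~\eqref{factor}. So the functor is full, and it is an equivalence of Markov categories by~\cite[Proposition~10.16]{F}.
\end{proof}

\section{The uniqueness theorem}\label{sec_unique}

We now assume all five axioms. By (R), $I$ is not initial. If $X$ has no states, then its events $0$ and $1$ coincide by (S), so $X$ is initial. Hence \emph{every nonzero event holds almost surely for some state}. Since $\id_I$ is the only state of $I$, this gives $\Ev(I) = \{0,1\}$ and $\Li(I) = \mathbb{C}$. Lemma~\ref{fair} and Theorem~\ref{representation} therefore apply.

\begin{lem}\label{functor}
The assignments $X \mapsto \Li(X)$ and $f \mapsto f^*$ define a faithful functor $L : \C \to \W$, which preserves deterministic morphisms.
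\end{lem}

\begin{proof}
The Boolean algebra $\Ev(X)$ is complete by Lemma~\ref{meets}. By Theorem~\ref{representation}(d), each state of $X$ induces a completely additive probability on it, and every nonzero event has probability $1$ for one of these. Thus the Stone space is hyperstonean, and $\Li(X)$ is a von Neumann algebra by Dixmier's theorem~\cite[Theorem~III.1.18]{Tak}. A positive functional is normal as soon as it is completely additive on projections~\cite[Corollary~III.3.11]{Tak}. By (d), this applies to $\omega f^*$ for every normal state $\omega$, so $f^*$ is normal. It is multiplicative for deterministic $f$ by (a).

If $f^* = g^*$, then $(fp)^* = (gp)^*$ for all states $p$. Part (b) with $A = I$ gives $fp = gp$, and (S) gives $f = g$.
\end{proof}

For a set $J$, put $D_J := C(\{0,1\}^J)$. The finite marginalizations of $2^J$ induce a $*$-homomorphism $\kappa : D_J \to \Li(2^J)$.

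\begin{lem}\label{cube}
The normal extension $D_J^{**} \to \Li(2^J)$ of $\kappa$ is an isomorphism.
\end{lem}

\begin{proof}
By Theorem~\ref{representation}(c) and (K), every state of the C*-algebra $D_J$ equals $p^*\kappa$ for a state $p$ of $2^J$. So every normal state of $D_J^{**}$ factors through the extension, which is therefore injective.

Let $N$ be its range, a von Neumann subalgebra. We must show that $N$ contains every event $e$. For a state $p$ of $2^J$, the Radon--Nikodym theorem in $N$ gives $a_p \in N$ with $0 \le a_p \le 1$ and
\begin{equation}\label{rn}
p^*(a_p b) = p^*(eb)
\end{equation}
for all $b \in N$. By Theorem~\ref{representation}(c), there is a coin $\alpha$ over $2^J$ with $\hat\alpha = a_p$. By~\eqref{rn} and parts (a) and (c), the states $\pair{\alpha,\id}p$ and $\pair{e,\id}p$ of $2 \otimes 2^J$ have the same finite marginals. So they are equal, and~\eqref{rn} holds for all $b \in \Li(2^J)$. Taking $b = a_p - e$ shows that $a_p = e$ on the support $s_p$ of $p^*$, that is,
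\[
|a_p - e| \le 1 - s_p .
\]
The $s_p$ are upward directed, since two states can be mixed with a fair coin. Their join is $1$, since every nonzero event holds almost surely for some state. Hence $e$ is a weak* limit of elements of $N$.
\end{proof}

\begin{thm}\label{main}
A Markov category satisfies \textup{(B)}, \textup{(C)}, \textup{(K)}, \textup{(S)} and \textup{(R)} if and only if it is equivalent to $\W$.
\end{thm}

\begin{proof}
The axioms are invariant under equivalence and hold in $\W$ by Theorem~\ref{existence}. For the converse, we show that the faithful functor $L$ is an equivalence.

\emph{Every object is a summand of a power of $2$.} Given $X$, put $J := \Ev(X)$, and let $q : X \to 2^J$ be the deterministic morphism whose $e$-th component is $e$. The range of $q^*$ contains all events. So $qf = qg$ implies $f^* = g^*$, and hence $f = g$. By (B), $q$ identifies $X$ with a summand $(2^J)_s$. In particular $q^*$ is surjective.

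\emph{$L$ is full.} Let $T : \Li(X) \to \Li(A)$ be normal, positive and unital. By Theorem~\ref{representation}(c) and (K), there is $h : A \to 2^J$ with $h^*\kappa = Tq^*\kappa$. By Lemma~\ref{cube} and normality, $h^* = Tq^*$. In particular $h^*s = 1$, so that $sh = 1$, and $h = qf$ for some $f : A \to X$. Then $f^*q^* = Tq^*$, and therefore $f^* = T$.

\emph{$L$ reflects determinism.} If $T$ is multiplicative, then every $T(e)$ is an event. In the previous step we can then take $h$ to be the deterministic morphism with these components. The resulting $f$ is deterministic as well.

\emph{$L$ is essentially surjective.} Let $M$ be a commutative von Neumann algebra and $J$ its set of projections. There is a unital $*$-homomorphism $D_J \to M$ which sends the $j$-th coordinate function to $j$. Its normal extension is surjective. By Lemma~\ref{cube}, we obtain a $*$-isomorphism $M \cong e\Li(2^J) = \Li((2^J)_e)$ for some event $e$.

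\emph{$L$ is a Markov functor.} The preceding steps show that $L$ restricts to an equivalence $\C_\dt \to \W_\dt$. It therefore preserves finite products, so the canonical morphisms $L(X \otimes Y) \to LX \otimes LY$ are isomorphisms which satisfy the coherence conditions and respect copying. They are natural for all morphisms by Theorem~\ref{representation}(a), applied to $f \otimes g = \pair{f\pi_1, g\pi_2}$.

Thus $L$ is a fully faithful Markov functor, and every object of $\W$ is deterministically isomorphic to one in its image. By~\cite[Proposition~10.16]{F}, it is an equivalence of Markov categories.
\end{proof}

\begin{rem}
Structure which is usually postulated separately now follows from the axioms. For instance, every model is the Kleisli category of a monad on its deterministic subcategory, because $\W$ is~\cite{Fur1}. The large algebras noted in~\cite{FL} are also forced: by Lemma~\ref{cube}, the Cantor space of any model has the algebra $C(\{0,1\}^\N)^{**}$.
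\end{rem}

\begin{rem}
Axiom (S) cannot be omitted, since $\W \times \W$ satisfies the other four. The category of Baire measurable spaces and Markov kernels proposed in~\cite{FL} is not Boolean, because the diagonal of $\{0,1\}^J$ is not a Baire set for uncountable $J$. Our results therefore do not decide whether it has conditionals.
\end{rem}

We close with a question about the economy of the axioms. Section~\ref{sec_coins} conditions only on single bits, for which rejection sampling may be a substitute. The proof of Theorem~\ref{representation}(b) uses conditionals more seriously.

\begin{prob}
Does \textup{(C)} follow from the other four axioms?
\end{prob}

\begin{thebibliography}{99}

\bibitem{CLW} A. Carboni, S. Lack and R. F. C. Walters. Introduction to extensive and distributive categories. \emph{J. Pure Appl. Algebra} 84 (1993), 145--158.

\bibitem{AH} L. Chen, T. Fritz, T. Gonda, A. Klingler and A. Lorenzin. The Aldous--Hoover theorem in categorical probability. arXiv:2411.12840.

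\bibitem{Chen} R. Chen. A universal characterization of standard Borel spaces. \emph{J. Symb. Log.} 88 (2023).

\bibitem{CJ} K. Cho and B. Jacobs. Disintegration and Bayesian inversion via string diagrams. \emph{Math. Structures Comput. Sci.} 29 (2019), 938--971.

\bibitem{CWW} K. Cho, B. Westerbaan and J. van de Wetering. Dichotomy between deterministic and probabilistic models in countably additive effectus theory. arXiv:2003.10245.

\bibitem{Cox} R. T. Cox. Probability, frequency and reasonable expectation. \emph{Amer. J. Phys.} 14 (1946), 1--13.

\bibitem{Daw} A. P. Dawid. Conditional independence for statistical operations. \emph{Ann. Statist.} 8 (1980), 598--617.

\bibitem{F} T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370 (2020), 107239. arXiv:1908.07021.

\bibitem{FGP} T. Fritz, T. Gonda and P. Perrone. De Finetti's theorem in categorical probability. arXiv:2105.02639.

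\bibitem{FL} T. Fritz and A. Lorenzin. Categories of abstract and noncommutative measurable spaces. \emph{Adv. Math.} 488 (2026), 110793. arXiv:2504.13708.

\bibitem{FR} T. Fritz and E. F. Rischel. Infinite products and zero--one laws in categorical probability. \emph{Compositionality} 2 (2020). arXiv:1912.02769.

\bibitem{Fur1} R. Furber. A probability monad on measure spaces. Preprint; extended abstract at \emph{Applied Category Theory} 2022.

\bibitem{Fur2} R. Furber. Commutative W*-algebras as a Markov category. Extended abstract, 2024.

\bibitem{Gui} A. Guichardet. Sur la cat\'egorie des alg\`ebres de von Neumann. \emph{Bull. Sci. Math.} 90 (1966), 41--64.

\bibitem{HK} C. Heunen and A. Kornell. Axioms for the category of Hilbert spaces. \emph{Proc. Natl. Acad. Sci. USA} 119 (2022).

\bibitem{LC} L. Le Cam. Sufficiency and approximate sufficiency. \emph{Ann. Math. Statist.} 35 (1964), 1419--1455.

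\bibitem{MS} S. Moss and S. Staton. A causal Markov category with Kolmogorov products. arXiv:2512.24417.

\bibitem{vN} J. von Neumann. Various techniques used in connection with random digits. \emph{Nat. Bur. Standards Appl. Math. Ser.} 12 (1951), 36--38.

\bibitem{Pav} D. Pavlov. Gelfand-type duality for commutative von Neumann algebras. \emph{J. Pure Appl. Algebra} 226 (2022). arXiv:2005.05284.

\bibitem{R} E. F. Rischel. The universal property of measure-theoretic probability. arXiv:2512.15485.

\bibitem{Sik} R. Sikorski. \emph{Boolean Algebras}. Third edition, Springer, 1969.

\bibitem{Tak} M. Takesaki. \emph{Theory of Operator Algebras I}. Springer, 1979.

\bibitem{WWW} A. Westerbaan, B. Westerbaan and J. van de Wetering. A characterisation of ordered abstract probabilities. arXiv:1912.10040.

\end{thebibliography}

\end{document}
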